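# Branching Brownian motion with a smooth variance profile: exact centring, extremal process and genealogy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillard and Zeitouni located the maximum of branching Brownian motion with strictly decreasing variance up to an unidentified bounded term, and left open whether this term converges. We prove that it does and compute its limit. We then drop monotonicity and locate the maximum up to $o(1)$ for non-degenerate $C^2$ profiles. Each linear piece of the concave hull of the integrated variance contributes a new logarithmic term, with coefficient $\pm\frac16$ times the effective standard deviation. We also prove convergence of the extremal process together with its genealogy, which is a time-changed Bolthausen–Sznitman coalescent.

## 1. Introduction and results

### 1.1 The model and previous work

We use the normalisation of [MZ]. Let $\mathfrak n$ be a random variable in $\{2,3,\dots\}$ with finite variance, and let $\sigma\in C^2([0,1])$ be positive. One particle starts at $0$. Particles branch at rate $1/(2(\mathbf E\mathfrak n-1))$, with offspring numbers distributed as $\mathfrak n$. At time $t\le T$ they move as independent Brownian motions with variance $\sigma^2(t/T)$.

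The positions are $X_j(t)$, $j\in N(t)$, and $M_T=\max_jX_j(T)$. When $\sigma\equiv1$ we write $W_j(t)$ for the positions. Let $-\alpha$ be the largest zero of the Airy function, and put $A=\mathrm{Ai}'(-\alpha)>0$.

Suppose first that $\sigma'<0$. Fang and Zeitouni [FZ] found a slowdown of order $T^{1/3}$. Nolen, Roquejoffre and Ryzhik [NRR1] located the front up to $O(\log T)$. The sharpest result I know is that of Maillard and Zeitouni [MZ]. With

$$m_T=T\int_0^1\sigma-2^{-1/3}\alpha T^{1/3}\int_0^1\sigma^{1/3}|\sigma'|^{2/3}-\sigma(1)\log T,$$

they show that $M_T-m'_T$ converges in law for some unidentified $m'_T=m_T+O(1)$. They leave the convergence of $M_T-m_T$ open. Recently Xie [X] adapted their method to prove tightness for profiles that decay to zero.

For non-monotone profiles, the first order goes back to Bovier and Kurkova [BK]. Mallein [Mal] obtained the maximum up to $o(T^{1/3})$ for general branching random walks. Extremal processes are known for two-speed profiles [BH1], for integrated variances lying strictly below their concave hull [BH2], and for certain perturbations of the constant profile [ABGH]. None of these covers a hull with a strictly concave part.

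### 1.2 Two constants of the homogeneous process

Put

$$g(u)=\frac{\mathbf E[(1-u)^{\mathfrak n}-1+\mathfrak nu]}{2(\mathbf E\mathfrak n-1)},\qquad f(u)=\frac u2-g(u).$$

Let $D_\infty>0$ be the limit of the derivative martingale $\sum_j(t-W_j(t))e^{W_j(t)-t}$. It is classical [Br, LS, Ky] that $1-\mathbf E\exp(-e^{-z}D_\infty)$ solves $\frac12\omega''+\omega'+f(\omega)=0$ and is asymptotic to $ze^{-z}$ as $z\to\infty$. More precisely (see §2.1), it equals $(z+\log B+o(1))e^{-z}$ for some $B>0$. This defines $B$. We fix the translate

$$\omega(z)=1-\mathbf E\exp(-Be^{-z}D_\infty)=(Bz+o(1))e^{-z}.\tag{1.1}$$

Call a measurable $h:\mathbb R\to[0,1]$ *admissible* if it vanishes on some half-line $(b,\infty)$. For $\theta\ge1$, solve $U_t=\frac{\theta^2}2U_{yy}+f(U)$ with $U(0)=h$, and put $q(t,y)=e^yU(t,y+\frac{1+\theta^2}2t)$. Define

$$K_1(h)=\lim_{t\to\infty}\int_0^\infty y\,q(t,y)\,dy,\qquad K_\theta(h)=\lim_{t\to\infty}\int_{\mathbb R}q(t,y)\,dy\quad(\theta>1),\tag{1.2}$$

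and $K_\theta=K_\theta(\mathbf 1_{(-\infty,0)})$. Lemma 2.2 shows that the limits exist and that $K_\theta>0$. Up to normalisation, $K_1(\cdot)$ is the functional $C(\cdot)$ of [ABK]. The constants $B$ and $K_1$ depend only on the offspring law.

### 1.3 The maximum

**Theorem 1.** *Suppose $\sigma'<0$ on $[0,1]$. Then for every $x\in\mathbb R$,*

$$\lim_{T\to\infty}\mathbf P(M_T\le m_T+c_\sigma+x)=\mathbf E\exp\big(-BD_\infty e^{-x/\sigma(0)}\big),$$

*where*

$$c_\sigma=\sigma(1)\log\frac{2K_1|\sigma'(1)|}{B\,\sigma(1)}+\sigma(1)-\sigma(0)+\frac12\int_0^1\frac{\sigma\sigma''}{|\sigma'|}.$$

For general $\sigma$, let $\Sigma(r)=\int_0^r\sigma^2$, let $\bar\Sigma$ be its least concave majorant, and put $\bar\sigma=(\bar\Sigma')^{1/2}$. A *gap* is a connected component of $\{\Sigma<\bar\Sigma\}$. The *contact set* $\mathcal C$ is the closure of $\{r\in(0,1):\Sigma(r)=\bar\Sigma(r)\}$. We assume:

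**(H)** $\mathcal C$ is a non-empty finite union of closed intervals of positive length, $\sigma'<0$ on $\mathcal C$, and $\sigma(r)\ne\bar\sigma(r)$ for $r\in\{0,1\}\setminus\mathcal C$.

The case $\mathcal C=\emptyset$ is the subject of [BH2]. We do not treat degenerate profiles, such as those for which $\sigma'$ vanishes somewhere on $\mathcal C$.

Under (H), $\bar\sigma$ is continuous, equals $\sigma$ on $\mathcal C$, and equals a constant $\bar\sigma_G$ on each gap $G$. Put $\theta_i=\sigma(i)/\bar\sigma(i)$ for $i=0,1$. Then $\theta_0\le1\le\theta_1$, and $\theta_i=1$ exactly when $i\in\mathcal C$. Define

$$Z_0=BD_\infty\ \text{ if }\theta_0=1,\qquad Z_0=\lim_{t\to\infty}\sum_je^{\theta_0W_j(t)-(1+\theta_0^2)t/2}\ \text{ if }\theta_0<1.$$

In both cases $0<Z_0<\infty$ almost surely [Ky].

For $r\in\mathcal C$ let $\ell_r=\big(T\sigma(r)/(2|\sigma'(r)|)\big)^{1/3}$. For a gap $G=(r^-,r^+)$ let

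$$\Gamma_G=\frac{I_GJ_G}{\sqrt{2\pi(r^+-r^-)T}},\qquad I_G=\begin{cases}B\ell_{r^+}^2/A,&r^+<1,\\K_{\theta_1},&r^+=1,\end{cases}\qquad J_G=\begin{cases}1/(AB\ell_{r^-}),&r^->0,\\1,&r^-=0.\end{cases}$$

Finally, set

$$\begin{aligned}\mathfrak m_T={}&T\int_0^1\bar\sigma-2^{-1/3}\alpha T^{1/3}\int_{\mathcal C}\sigma^{1/3}|\sigma'|^{2/3}+\int_{\mathcal C}\Big(\sigma'-\frac{\sigma\sigma''}{2\sigma'}\Big)\\&+\mathbf 1_{\{1\in\mathcal C\}}\,\sigma(1)\log\frac{K_1}{B\ell_1^3}+\sum_G\bar\sigma_G\log\Gamma_G.\end{aligned}\tag{1.3}$$

**Theorem 2.** *Under (H), for every $x\in\mathbb R$,*

$$\lim_{T\to\infty}\mathbf P(M_T\le\mathfrak m_T+x)=\mathbf E\exp\big(-Z_0e^{-x/\bar\sigma(0)}\big).$$

Theorem 1 is the case $\mathcal C=[0,1]$. In general, the coefficient of $\log T$ in $\mathfrak m_T$ is

$$-\bar\sigma(1)-\frac16\sum_{G\text{ interior}}\bar\sigma_G+\frac16\sum_{G\text{ with endpoint }0\text{ or }1}\bar\sigma_G .$$

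For example, $\sigma^2(r)=1-(r-\frac14)(r-\frac12)(r-\frac34)$ satisfies (H) with the single gap $(\frac14,\frac34)$. The coefficient is then $-\sigma(1)-\frac16$.

### 1.4 The extremal process and its genealogy

Fix $n\ge0$ and points $r_1<\dots<r_n$ of $(0,1)$ in the interior of $\mathcal C$. Put $r_0=0$ and $r_{n+1}=1$. For each $1\le i\le n$, give every particle alive at time $r_iT$ an independent uniform label in $[0,1]$. For $j\in N(T)$, let $\mathbf U_j\in[0,1]^n$ list the labels of its ancestors at these times. Define

$$\mathcal E_T=\sum_{j\in N(T)}\delta_{((X_j(T)-\mathfrak m_T)/\bar\sigma(1),\ \mathbf U_j)}.$$

For $n=0$ this is the usual extremal process. The limit is built from the following independent ingredients.

* The variable $Z_0$.
* Stable subordinators $S_0,\dots,S_n$ with $\mathbf Ee^{-\lambda S_i(y)}=\exp(-y\lambda^{\beta_i})$, where $\beta_i=\bar\sigma(r_{i+1})/\bar\sigma(r_i)\in(0,1)$. Each jump of $S_1,\dots,S_n$ carries an independent uniform label.
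* Copies $\mathcal D_1,\mathcal D_2,\dots$ of the point process $\mathcal D$ of Lemma 2.3. Its top atom is $0$, and its law depends only on $\theta_1$ and the offspring law.

Put $Z_{i+1}=S_i(Z_i)$. For $y=y_{n+1}\in[0,Z_{n+1}]$ define recursively $y_i=\inf\{y':S_i(y')>y_{i+1}\}$. For almost every $y$, each $y_i$ is a jump time of $S_i$. Let $\mathbf U(y)$ list the labels of $y_1,\dots,y_n$. Given all this, let $(y^{(l)},x^{(l)})_{l\ge1}$ be a Poisson process on $[0,Z_{n+1}]\times\mathbb R$ with intensity $dy\,e^{-x}dx$, ranked by decreasing $x^{(l)}$. Set

$$\mathcal E=\sum_l\sum_{x\in\mathcal D_l}\delta_{(x^{(l)}+x,\ \mathbf U(y^{(l)}))}.$$

**Theorem 3.** *Assume (H).*

1. *$\mathcal E_T\to\mathcal E$ in law, for the vague topology on $(-\infty,\infty]\times[0,1]^n$.*
2. *For any fixed number of highest particles, their rescaled positions and their partitions by ancestor at times $r_1T,\dots,r_nT$ converge jointly to those of the highest atoms of $\mathcal E$, partitioned by label.*
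3. *The $n$ partitions of the clusters $l=1,2,\dots$ of $\mathcal E$ by label have the joint law of the Bolthausen–Sznitman coalescent at the times $\log(\bar\sigma(r_i)/\bar\sigma(1))$.*

### 1.5 Method and credit

The obstacle noted in [MZ] is that extremal particles can be extremal at intermediate macroscopic times. In the F-KPP equation, this means that the nonlinearity matters throughout the contact set. Our main tool is an energy estimate for the full nonlinear equation, valid for times of order $T$ (Lemma 3.2). No estimate from [MZ] is used.

Several ideas come from earlier work. Comparison with Dirichlet problems is from [HNRR], and gluing a travelling wave to a linear tail is as in [NRR2]. The Airy operator and its spectral gap appear in [MZ, NRR1]. The link between parabolic drift and Airy functions is from [Gr]. Stable subordinators and the Bolthausen–Sznitman coalescent arise for related models in [BK, BBS, MS].

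## 2. Preliminaries

Limits are taken as $T\to\infty$ unless stated otherwise. Constants $c,C>0$ do not depend on $T$. The letter $W$ without an index denotes a standard Brownian motion.

### 2.1 The equation, the wave and the Airy function

Put $s(t)=\sigma(1-t/T)$ and $\bar s(t)=\bar\sigma(1-t/T)$. We study $[0,1]$-valued solutions of

$$u_t=\tfrac12s(t)^2u_{xx}+f(u).\tag{2.1}$$

McKean's formula states that for $t'<t$,

$$1-u(t,x)=\mathbf E\prod_j\big(1-u(t',x-\xi_j)\big),\tag{2.2}$$

where the $\xi_j$ are the displacements at time $T-t'$ of the descendants of one particle alive at time $T-t$.

From now on, time is the time of (2.1). Gaps and contact intervals are transported by $t=(1-r)T$. At contact times we put

$$\varepsilon(t)=\dot s/s\asymp T^{-1},\qquad \ell(t)=(2\varepsilon)^{-1/3}=\ell_{1-t/T}\asymp T^{1/3}.$$

Every solution below is dominated by one with admissible initial data. So for fixed $T$ it has a Gaussian tail at $+\infty$, and by interior estimates so do its derivatives. This justifies our integrations by parts.

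We have $g(0)=g'(0)=0$, $0\le g''\le C$, and $g>0$ on $(0,1]$. Hence $k(u)=g(u)/u$ is nondecreasing and $0\le k(u)\le Cu$. Also $f$ is concave, with $0\le f(u)\le u/2$.

For any translate of the wave, $\Omega(z)=e^z\omega(z)$ solves $\frac12\Omega''=e^zg(\omega)$. So $0\le\Omega''\le C(1+z)^2e^{-z}$ for $z\ge0$. Integrating twice, $\Omega$ is an affine function plus $\int_z^\infty(y-z)\Omega''(y)\,dy$. This gives the expansion that defines $B$. For the translate (1.1), it also gives

$$\rho(z):=\Omega(z)-Bz_+\ge0,\qquad|\rho(z)|+|\rho'(z)|\le Ce^{-|z|/2}\quad(z\ne0).\tag{2.3}$$

For $z<0$ we used $0\le\Omega'\le\Omega\le e^z$.

Let $\psi(x)=\mathrm{Ai}(x-\alpha)/A$ for $x\ge0$, and $\psi(x)=0$ for $x<0$. The following facts are standard [VS]. On $[0,\infty)$,

$$\psi''=(x-\alpha)\psi,\qquad\psi'(0)=1,\qquad\|\psi\|_2=1,\qquad0\le x-\psi(x)\le Cx^3.$$

The Dirichlet operator $\frac12(\partial_x^2-x+\alpha)$ on $(0,\infty)$ has discrete spectrum. Its top eigenvalue is $0$, which is simple with eigenfunction $\psi$.

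Let $\mathsf S_R$ be its semigroup. By the Feynman–Kac formula, its kernel is at most $C_Re^{-c_R(x+x')}$. So $\mathsf S_1$ maps $L^\infty$ to $L^2$ and $L^2$ to $L^1$, and

$$\|\mathsf S_RF-\langle F,\psi\rangle\psi\|_2\le Ce^{-cR}\|F\|_\infty\qquad(R\ge1).\tag{2.4}$$

We also use the density $\mathsf p_\tau(y,y')$ of Brownian motion killed at $0$. It satisfies

$$\mathsf p_\tau(y,y')\le C\min\Big(\frac{yy'}{\tau^{3/2}},\frac y\tau\Big),\qquad\int\mathsf p_\tau(y,y')\,dy'\le\frac{Cy}{\sqrt\tau},\qquad\int y'\,\mathsf p_\tau(y,y')\,dy'=y.\tag{2.5}$$

### 2.2 Linearisation

Let $[t_0,t_1]$ be either a gap or a *window*, meaning a part of a contact interval of length $O(T^{2/3})$. Given $x_0$, put $s_0=\bar s(t_0)$ and

$$Y(t)=x_0+\int_{t_0}^t\frac{s^2+\bar s^2}{2\bar s},\qquad p(t,y)=e^{ys_0/\bar s(t)}\,u(t,Y(t)+s_0y).$$

Substitution in (2.1) gives

$$p_t=\tfrac12a\,p_{yy}-\dot d\,p_y-\eta\,y\,p-k(u)\,p,\qquad a=s^2/s_0^2.\tag{2.6}$$

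In a gap, $\eta=0$ and $d(t)=\frac12\int_{t_0}^t(a-1)$. In a window, $d=0$ and $\eta=s_0\dot s/s^2$. With $\ell=\ell(t_0)$, we then have

$$a=1+O(1/\ell),\qquad 2\ell^3\eta=1+O(1/\ell).\tag{2.7}$$

Let $P_{t',t}$ be the *free evolution*, that is, the solution operator of (2.6) without its last two terms. Put $L=\log^2T$. Let $P^{\pm}_{t',t}$ be the solution operator of (2.6) without its last term, on $(\pm L,\infty)$ with zero boundary condition, extended by zero. A function is *negligible* if its $L^1$ and $L^\infty$ norms decay faster than every power of $T$.

**Lemma 2.1.** *Let $t_0\le t'<t\le t_1$. Then $p(t)\le1+P_{t',t}\,p(t')$. If $p(t')\le T$, then*

$$(1-o(1))\,P^+_{t',t}\,p(t')\le p(t)\le P^-_{t',t}\,p(t')+\text{negligible}.\tag{2.8}$$

*Proof.* We use the Feynman–Kac formula, with the diffusion run backwards in time from $(t,y)$. It applies because $p$ grows at most exponentially.

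Stop the diffusion at level $0$. We have $p\le1$ on $y\le0$, and the weight is at most $1$ before stopping. This gives the first claim.

If $p(t')\le T$, then $p\le T+1$ afterwards. So $k(u)\le CTe^{-L/2}$ on $y\ge L$. Keeping only paths that stay above $L$ gives the lower bound.

For the upper bound, stop at $-L$. The weight is at most $1+o(1)$, since $\eta LT^{2/3}\to0$ in a window. On $y\le-L$ we have $p\le e^{y/2}$. For $y>-L$, the stopped paths contribute at most $2e^{-L/2}$ times the probability of hitting $-L$. The integral of this probability over $y>-L$ is at most the expected maximal displacement, which is $O(T)$. ∎

### 2.3 The functional $K_\theta$

**Lemma 2.2.** *The limits (1.2) exist, uniformly over $h$ vanishing on a given $(b,\infty)$. On this class $K_\theta(\cdot)$ is monotone and continuous under pointwise convergence. Moreover $K_\theta(h(\cdot-x))=e^xK_\theta(h)$ and $K_\theta>0$. If $\theta=1$, then $\int q(t,y)\,dy=O(t^{-1/2}\log^2t)$.*

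*Proof.* The function $q$ solves (2.6) with $a=\theta^2$, $\dot d=(\theta^2-1)/2$ and $\eta=0$. Its initial value is at most $e^y\mathbf 1_{y\le b}$. So $q\le e^b$, and $k\le C\min(1,e^{-y})\le Ce^{-\delta y}$ for every $\delta\in(0,1]$.

Let $\theta>1$. Bounding $q$ by the free evolution gives, for small $\delta$,

$$0\le-\frac d{dt}\int q=\int kq\le C\exp\Big(\frac{\delta^2\theta^2t}2-\frac{\delta(\theta^2-1)t}2\Big)\le Ce^{-ct}.\tag{2.9}$$

This proves uniform convergence. Also, $q$ is the density of a Brownian motion with positive drift, killed at rate $k\le Ce^{-y}$. The integrated killing rate is almost surely finite, so $K_\theta>0$.

Let $\theta=1$, and write $L=\log^2t$ for the rest of this proof. The proof of the upper bound in (2.8), together with (2.5), gives

$$q(t,y)\le CL\,(y+L)_+\,t^{-3/2}+O(t^{-10}),\qquad\int q(t,y)\,dy\le CLt^{-1/2}.$$

Hence

$$\frac d{dt}\int_0^\infty yq\,dy=\tfrac12q(t,0)-\int_0^\infty ykq\,dy=O(L^2t^{-3/2}).$$

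This proves uniform convergence, with error $O(L^2t^{-1/2})$.

Suppose $K_1=0$, and take $h=\mathbf 1_{(-\infty,0)}$. Then $\int(y+L)_+\,q(t/2,y)\,dy\le CL^2t^{-1/2}$. The same upper bound, started at time $t/2$, gives $q(t,y)\le CL^3t^{-2}$ for $y\le0$. Therefore

$$\mathbf P\big(\max_jW_j(t)>t-\tfrac32\log t\big)=t^{3/2}q\big(t,-\tfrac32\log t\big)\to0.$$

This contradicts Bramson's theorem [Br], by which this probability has a positive limit.

Monotonicity and continuity hold at each fixed $t$ by (2.2) and dominated convergence. They pass to the uniform limit. The shift identity is a change of variables, combined with $\int q\to0$ when $\theta=1$. ∎

For measurable $\varphi:\mathbb R\to[0,\infty]$ vanishing near $-\infty$, put

$$\Lambda(\varphi)=K_{\theta_1}\big(1-e^{-\varphi(-\,\cdot)}\big)/K_{\theta_1}.$$

**Lemma 2.3.** *There is a point process $\mathcal D$ with top atom $0$ such that, for all continuous $\varphi\ge0$ vanishing near $-\infty$,*

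$$\Lambda(\varphi)=\int_{\mathbb R}e^{-x}\,\mathbf E\big[1-e^{-\langle\mathcal D,\varphi(x+\cdot)\rangle}\big]\,dx.$$

*Proof.* We use the auxiliary process of [ABK]. Write $\theta=\theta_1$. Take a Poisson process with intensity $y_+e^y\,dy/K_1$ if $\theta=1$, and $e^y\,dy/K_\theta$ if $\theta>1$. Replace each point $y$ by an independent copy of $\{\theta W_j(t)-\frac{1+\theta^2}2t-y\}_j$.

By (2.2), the Laplace functional of the result converges to $e^{-\Lambda(\varphi)}$ as $t\to\infty$. By Lemma 2.2, $\Lambda(\delta\varphi)\to0$ as $\delta\downarrow0$. So $e^{-\Lambda}$ is the Laplace functional of a point process $\Pi$.

The shift identity shows that $\Pi$ has the law of the union of two independent copies translated by $x$ and $x'$, whenever $e^x+e^{x'}=1$. By [Mai], every point process with this property is a Poisson process of intensity $e^{-x}dx$ with i.i.d. decorations. This gives the formula for compactly supported $\varphi$, with some decoration $\mathcal D'$.

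By monotone convergence and Lemma 2.2, the formula extends to the stated class and to $\varphi=\infty\cdot\mathbf 1_{(0,\infty)}$. The last choice gives $\mathbf Ee^{\max\mathcal D'}=1$. Take $\mathcal D$ to be $\mathcal D'$ seen from its maximum, under the law tilted by $e^{\max\mathcal D'}$. ∎

### 2.4 Amplitudes

Let $t=t_T$ be a contact time and let $m$ be a point depending on $T$. The *profile* of $u(t)$ at $m$ is

$$F(x)=\frac{e^{\ell x}}{B\ell}\,u(t,m+s\ell x),\qquad\ell=\ell(t),\quad s=s(t).$$

We say that $u(t)$ has *amplitude $\lambda$ at $m$* if $\|F\|_\infty=O(1)$ and $\langle F,\psi\rangle\to\lambda$.

Moving $m$ to $m+s\Delta_T$ replaces $F$ by $e^{-\Delta_T}F(\cdot+\Delta_T/\ell)$. If $\Delta_T\to\Delta\in\mathbb R$, this multiplies the amplitude by $e^{-\Delta}$. In the notation of §2.2,

$$F(x)=\frac{e^{-\Delta}}{B\ell}\,p\Big(t,\frac s{s_0}(\ell x+\Delta)\Big),\qquad\Delta=\frac{m-Y(t)}s.\tag{2.10}$$

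## 3. Contact intervals

In this section all times lie in one contact interval. Let $m(t)$ be any solution of

$$\dot m=s(1-\mu),\qquad\mu=\frac\alpha{2\ell^2}+\nu,\qquad\nu=\frac12\frac d{dt}\log(s\ell^3)=\frac\varepsilon2+\frac{3\dot\ell}{2\ell}.\tag{3.1}$$

Since $\sigma\in C^2$, we have $\nu=O(1/T)$. Let $F_t$ be the profile of $u(t)$ at $m(t)$.

### 3.1 Short times

**Lemma 3.1.** *Suppose $(t-t_0)/\ell(t_0)^2\to R\in(0,\infty)$.*

*(a) If $F_{t_0}$ is bounded in $L^2$ or in $L^\infty$, then $F_t$ is bounded in $L^\infty$.*

*(b) If $F_{t_0}$ is bounded in $L^\infty$, then $F_t-\mathsf S_RF_{t_0}\to0$ in $L^1$ and in $L^2$.*

*Proof.* Take $x_0=m(t_0)$ in §2.2, and let $\ell=\ell(t_0)$. Then $p(t_0,y)=B\ell F_{t_0}(y/\ell)$. In (2.10) at time $t$ we have $\Delta\to-\alpha R/2$.

The free evolution is a contraction on $L^\infty$, and has norm $O(\ell^{-1/2})$ from $L^2$ to $L^\infty$. So (a) follows from the first claim of Lemma 2.1.

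For (b), rescale space by $\ell$ and time by $\ell^2$. The kernel of $P^\pm_{t_0,t}$ becomes a Gaussian density times the expectation, over a bridge $\xi$, of

$$\exp\Big(-\int\ell^3\eta\,\xi_\tau\,d\tau\Big)\mathbf 1_{\{\min\xi>\pm L/\ell\}}.$$

By (2.7) and $L/\ell\to0$, this kernel converges almost everywhere to that of $e^{-\alpha R/2}\mathsf S_R$. Dropping the indicator bounds it by $Ce^{-c(x+x')}$ on $\{x,x'\ge-1\}$, and it vanishes elsewhere. So the kernels converge in $L^1(\mathbb R^2)$.

This remains true after the affine change of variable in (2.10), which tends to the identity. Now (2.8) gives convergence in $L^1$. Together with (a), this gives convergence in $L^2$. ∎

### 3.2 The energy estimate

Put $v(t,z)=e^zu(t,m(t)+s(t)z)$, so that $v(t,\ell x)=B\ell F_t(x)$. Equation (2.1) becomes

$$v_t=\mathcal Lv-\mathcal N(v),\qquad\mathcal Lv=\tfrac12v_{zz}+(\varepsilon z-\mu)(v_z-v),\qquad\mathcal N(v)=e^zg(e^{-z}v).$$

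Our approximate solution is

$$\Phi(t,z)=\Psi(t,z)+\rho(z),\qquad\Psi(t,z)=B\ell\,\psi(z/\ell).$$

It equals $\Omega$ for $z\le0$. For $z\ge0$ it equals $\Omega+B(\ell\psi(z/\ell)-z)$. Hence $\Phi$ is $C^2$ in $z$, and

$$0<\Phi\le\Omega,\qquad\Omega-\Phi\le Cz_+^3/\ell^2.\tag{3.2}$$

For $z\ne0$ we have $\frac12\Psi_{zz}=(\varepsilon z-\frac\alpha{2\ell^2})\Psi$ and $\frac12\rho''=\mathcal N(\Omega)$. So the residual $\mathcal R=\Phi_t-\mathcal L\Phi+\mathcal N(\Phi)$ is the sum of

$$\mathcal R_1=\Psi_t-\nu\Psi-(\varepsilon z-\mu)\Psi_z,\qquad\mathcal R_2=-(\varepsilon z-\mu)(\rho'-\rho)+\mathcal N(\Phi)-\mathcal N(\Omega).$$

The term $\mathcal R_1$ is a combination of $\psi(x)$, $\psi'(x)$ and $x\psi'(x)$ at $x=z/\ell$, with coefficients $O(\ell^{-2})$. For $\mathcal R_2$, we use (2.3), (3.2) and $|\mathcal N(\Phi)-\mathcal N(\Omega)|\le C\omega\,|\Phi-\Omega|$. They give $|\mathcal R_2|\le C\ell^{-2}e^{-|z|/3}$. Thus

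$$\|\mathcal R_1\|_2\le C\ell^{-3/2},\qquad\|\mathcal R_2\|_2\le C\ell^{-2},\qquad\|\mathcal R\|_\infty\le C\ell^{-2}.\tag{3.3}$$

Since $\|\Psi\|_2^2=B^2\ell^3$, integration by parts and the choice of $\nu$ give the key cancellation

$$\langle\mathcal R_1,\Psi\rangle=\Big(\frac{3\dot\ell}{2\ell}-\nu+\frac\varepsilon2\Big)\|\Psi\|_2^2=0.\tag{3.4}$$

The error $w=v-\Phi$ satisfies $|w|\le e^z$ and

$$w_t=\mathcal Lw-Qw-\mathcal R,\tag{3.5}$$

where $Q$ is the slope of the chord of $g$ between $e^{-z}v$ and $e^{-z}\Phi$. By convexity, $Q\ge k(e^{-z}\Phi)$. Hence

$$Q\ge2\kappa\,\mathbf 1_{\{z\le0\}},\qquad\kappa:=\tfrac12k(\omega(0))>0.\tag{3.6}$$

Put $\hat w(t,x)=w(t,\ell x)/\ell$. Then $\|w\|_2^2=\ell^3\|\hat w\|_2^2$, and $\hat w-B(F_t-\psi)=O(\ell^{-3/2})$ in $L^2$.

**Lemma 3.2.** *There is a constant $C$, depending only on $\sigma$ and the offspring law, such that for large $T$ and all $t'\le t$ in the contact interval,*

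$$\|\hat w(t)\|_2^2\le C\big(\|\hat w(t')\|_2^2+T^{-1/3}\big).$$

*Proof.* **Step 1: a form inequality.** For a function $V$ on $[0,\infty)$ put

$$\mathfrak q(V)=\frac12\int_0^\infty\big(V'^2+(x-\alpha)V^2\big)dx,\qquad V^\perp=V-\langle V,\psi\rangle\psi.$$

We claim that

$$\mathfrak q(V)\ge c\|V^\perp\|_2^2-C|V(0)|\,\|V\|_2-CV(0)^2.\tag{3.7}$$

Fix a smooth compactly supported $\chi$ with $\chi(0)=1$, and write $V=V_0+V(0)\chi$. Since $V_0(0)=0$, the spectral gap gives $\mathfrak q(V_0)\ge c\|V_0^\perp\|_2^2$. Integration by parts bounds the bilinear term by $|\mathfrak q(V_0,\chi)|\le C\|V_0\|_2$. Expanding $\mathfrak q(V)$ proves (3.7).

**Step 2: the energy identity.** Multiplying (3.5) by $w$ and integrating gives

$$\frac12\frac d{dt}\|w\|_2^2=-\frac12\|w_z\|_2^2-\int\Big(\varepsilon z-\mu+\frac\varepsilon2+Q\Big)w^2\,dz-\langle\mathcal R,w\rangle.$$

We split the first two terms on the right at $z=0$.

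On $[-\ell,0]$ the bracket is at least $\kappa$, by (3.6). On $(-\infty,-\ell)$, replacing it by $\kappa$ costs $O(e^{-\ell})$, since $|w|\le e^z$. Moreover

$$w(t,0)^2=2\int_{-\infty}^0ww_z\le C\int_{-\infty}^0\big(\tfrac12w_z^2+\kappa w^2\big).$$

So the negative half-line contributes at most $-c\ell^2\hat w(t,0)^2+Ce^{-\ell}$.

The positive half-line contributes at most $-\ell\,\mathfrak q(\hat w)+C\|\hat w\|_2^2$, because $\varepsilon$ and $\nu$ are $O(\ell^{-3})$. Here $\mathfrak q(\hat w)$, and $\hat w^\perp$ below, refer to the restriction of $\hat w$ to $[0,\infty)$.

Now apply (3.7). By Young's inequality, the term $-c\ell^2\hat w(t,0)^2$ absorbs both boundary terms, at the cost of $C\|\hat w\|_2^2$. We obtain

$$\frac12\frac d{dt}\|w\|_2^2\le-c\ell\|\hat w^\perp\|_2^2+C\|\hat w\|_2^2+Ce^{-\ell}+|\langle\mathcal R,w\rangle|.$$

**Step 3: the residual.** By (3.3) and (3.4),

$$|\langle\mathcal R,w\rangle|\le C\|\hat w^\perp\|_2+C\ell^{-1/2}\|\hat w\|_2\le c\ell\|\hat w^\perp\|_2^2+C\|\hat w\|_2^2+C/\ell,$$

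with the same $c$ as in the previous display. Therefore

$$\frac d{dt}\big(\ell^3\|\hat w\|_2^2\big)\le C\|\hat w\|_2^2+C/\ell.$$

Since $\ell^3\asymp T$ and $t-t'\le T$, Grönwall's inequality completes the proof. ∎

### 3.3 Propagation of the amplitude

**Proposition 3.3.** *Suppose $t_0/T$ and $t_1/T$ converge to distinct limits, with $t_0<t_1$. Suppose $u(t_0)$ has amplitude $\lambda>0$ at $m(t_0)$, and put $\lambda'=\lim\lambda^{s(t_0)/s(t_1)}$. Then $u(t_1)$ has amplitude $\lambda'$ at $m(t_1)$. Moreover,*

$$F_{t_1}\to\lambda'\psi\ \text{ in }L^1,\qquad u(t_1,m(t_1))\to\omega(-\log\lambda')=1-\mathbf Ee^{-\lambda'BD_\infty}.$$

*Proof.* Add the constant $s(t_0)\log\lambda$ to the curve $m$. By §2.4, it suffices to treat $\lambda=1$, provided we show that $u(t_1,m(t_1)+s(t_1)z)\to\omega(z)$ locally uniformly in $z$.

**The profile.** By Lemma 3.1(b) and (2.4),

$$\limsup_{T\to\infty}\|\hat w(t_0+R\ell(t_0)^2)\|_2\le Ce^{-cR}.$$

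Apply Lemma 3.2 and let $R\to\infty$. This shows that $\|\hat w(t)\|_2\to0$, uniformly for $t\in[(t_0+t_1)/2,t_1]$.

Now write $\ell=\ell(t_1)$. By Lemma 3.1(a), $F_{t_1-\ell^2}$ and $F_{t_1}$ are bounded in $L^\infty$. The operator $\mathsf S_1$ fixes $\psi$ and maps $L^2$ to $L^1$. So Lemma 3.1(b) gives $F_{t_1}\to\psi$ in $L^1$.

**The front.** By (3.2), it remains to show that $w(t_1,z)\to0$ locally uniformly. Let $\zeta$ solve

$$d\zeta_\tau=dW_\tau+(\varepsilon\zeta_\tau-\mu)\,d\tau,\qquad\zeta_0=z,\qquad0\le\tau\le2\ell^2,$$

with coefficients evaluated at time $t_1-\tau$. Put $\Theta_\tau=\exp(-2\kappa\int_0^\tau\mathbf 1_{\{\zeta\le0\}})$.

Apply the Feynman–Kac formula to (3.5), stopping at $-\ell$. Above this level, $\mu-\varepsilon\zeta\le C\ell^{-2}$. Using (3.3) and (3.6), we get

$$|w(t_1,z)|\le C\,\mathbf E\big[\Theta_{\ell^2}\,|w(t_1-2\ell^2,\zeta_{2\ell^2})|\big]+Ce^{-\ell}+\frac C{\ell^2}\int_0^{2\ell^2}\mathbf E\Theta_\tau\,d\tau.\tag{3.8}$$

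With $\varsigma(\tau)=s(t_1-\tau)/s(t_1)=1+o(1)$, we have explicitly

$$\varsigma(\tau)\zeta_\tau=z+\int_0^\tau\varsigma\,dW-\int_0^\tau\varsigma\mu.$$

Since $\mu>0$ for large $T$, we have $\zeta_\tau\le0$ whenever the time-changed Brownian motion $z+\int_0^\tau\varsigma\,dW$ is non-positive. That motion avoids $0$ up to time $\tau/2$ with probability at most $C|z|/\sqrt\tau$. After it hits $0$, the arcsine law bounds the expected weight by $C/\sqrt\tau$. Hence

$$\mathbf E\Theta_\tau\le C(1+|z|)/\sqrt\tau.$$

Given the path up to time $\ell^2$, the variable $\zeta_{2\ell^2}$ is Gaussian with variance of order $\ell^2$. Its density has $L^2$ norm $O(\ell^{-1/2})$. By Cauchy–Schwarz, (3.8) yields

$$|w(t_1,z)|\le C(1+|z|)\big(\|\hat w(t_1-2\ell^2)\|_2+\ell^{-1}\big)\to0.\qquad∎$$

## 4. Starting in a contact interval

**Proposition 4.1.** *Suppose $1\in\mathcal C$ and $u(0,x)=h(x/\sigma(1))$ with $h$ admissible. Let $\ell=\ell(0)$, and let $m$ solve (3.1) with $m(0)=\sigma(1)\log(K_1/(B\ell^3))$. Then $u(\ell^2)$ has amplitude $K_1(h)/K_1$ at $m(\ell^2)$.*

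*Proof.* We use §2.2 on $[0,\ell^2]$ with $x_0=0$. Let $U$ and $q$ be as in §1.2 with $\theta=1$.

**Up to time $t'=T^{1/4}$.** Put $\vartheta(t)=\int_0^ta$ and $\tilde u(\vartheta(t),y)=u(t,s_0y)$. Then $\tilde u_\vartheta=\frac12\tilde u_{yy}+f(\tilde u)/a$. On $[0,t']$ we have $1\le a\le1+\delta$ with $\delta=O(T^{-3/4})$. Since $f$ is concave and $0\le f(u)\le u/2$, comparison gives

$$e^{-\delta\vartheta}U\le\tilde u\le U.$$

Both $\vartheta(t')$ and $Y(t')/s_0$ equal $t'+O(T^{-1/2})$. Therefore, uniformly for $|y|\le T^{1/4}$,

$$p(t',y)=(1+o(1))\,q(\vartheta(t'),y+o(1)),$$

where the shift $o(1)$ does not depend on $y$. On $|y|>T^{1/4}$ both sides are negligible, even after multiplication by $y$. This follows from $u,U\le1$ on the left and from the Gaussian tail of $q$ on the right.

Let $\tilde p=p(t')\mathbf 1_{|y|\le T^{1/4}}$. By Lemma 2.2 we have $L\int\tilde p\to0$, and

$$\int(y\mp L)_+\,\tilde p(y)\,dy\to K_1(h).\tag{4.1}$$

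**From $t'$ to $\ell^2$.** Let $p^\pm(t)=P^\pm_{t',t}\,\tilde p$. The potential increases $p^\pm$ by a factor of at most $1+o(1)$. So (2.5) and (4.1) give

$$\int(y\mp L)\,p^\pm(t,y)\,dy\le C,\qquad\|p^\pm(\ell^2)\|_\infty\le C\ell^{-2}.\tag{4.2}$$

Write $x=(y\mp L)/\ell$ and $\mathcal J(t)=\int\ell\psi(x)\,p^\pm(t,y)\,dy$. Since $T^{1/4}=o(\ell)$, (4.1) gives $\mathcal J(t')\to K_1(h)$. Integration by parts gives

$$\dot{\mathcal J}=\int\Big[\frac{a(x-\alpha)}{2\ell^2}-\eta(\ell x\pm L)\Big]\ell\psi(x)\,p^\pm\,dy.$$

By (2.7), the bracket is $-\frac\alpha{2\ell^2}+O(\ell^{-3}(L+x))$. Since $(L+x)\psi(x)\le CLx$, the first bound in (4.2) gives

$$\dot{\mathcal J}=-\frac\alpha{2\ell^2}\mathcal J+O(L\ell^{-3}).$$

Hence $\mathcal J(\ell^2)\to e^{-\alpha/2}K_1(h)$. By the second bound in (4.2), replacing $\psi(x)$ by $\psi(y/\ell)$ changes $\mathcal J(\ell^2)$ by $O(L/\ell)$. Now (2.8) yields

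$$\|p(\ell^2)\|_\infty\le C\ell^{-2},\qquad\int\ell\psi(y/\ell)\,p(\ell^2,y)\,dy\to e^{-\alpha/2}K_1(h).$$

In (2.10) at time $\ell^2$ we have $e^{-\Delta}\sim e^{\alpha/2}B\ell^3/K_1$ and $\Delta=o(\ell)$. The claim follows. ∎

## 5. Gaps

Let $[t_0,t_1]$ be the time interval corresponding to a gap $G$, and let $t_*$ be its midpoint. In (2.6),

$$d(t)=\frac T{2\bar\sigma_G^2}\,(\bar\Sigma-\Sigma)(1-t/T).$$

So $d$ vanishes at both ends and is positive in between. In particular, $\int_{t_0}^{t_1}a=t_1-t_0$ and $Y(t_1)=x_0+\bar\sigma_G(t_1-t_0)$.

By (H), on the half of the gap adjacent to $t_i$,

$$d(t)\ge c|t-t_i|^2/T\ \text{ if $t_i$ is a contact time},\qquad d(t)\ge c|t-t_i|\ \text{ otherwise}.\tag{5.1}$$

For $i=0,1$, let $\gamma_i$ be the Gaussian density with mean $d(t_*)$ and variance $|\int_{t_i}^{t_*}a|$. Then

$$\int\gamma_0\gamma_1=\big(2\pi(t_1-t_0)\big)^{-1/2}.\tag{5.2}$$

Consider the process

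$$y+W\Big(\Big|\int_{t_i}^ta\Big|\Big)+d(t),$$

with $t$ running from $t_i$ to $t_*$, killed at level $\pm L$. Let $\mathsf k_i^\pm(y,\cdot)$ be its sub-probability density at $t_*$. The forward and backward equations give

$$P^\pm_{t_0,t_*}F=\int F(y)\,\mathsf k_0^\pm(y,\cdot)\,dy,\qquad P^\pm_{t_*,t_1}F(y)=\int\mathsf k_1^\pm(y,y')F(y')\,dy'.$$

These kernels and the $\gamma_i$ are all bounded by $C/\sqrt T$.

For $x>0$ define

$$H(x)=\mathbf P\big(x+W_\tau+\tau^2/4>0\text{ for all }\tau\ge0\big).$$

**Lemma 5.1.** *We have $\int_0^\infty\psi H=1/A$. If $t_i$ is a contact time and $y/\ell(t_i)\to x>0$, then*

$$\|\mathsf k_i^\pm(y,\cdot)-H(x)\gamma_i\|_1\to0.$$

*Proof.* The function

$$V(\tau,y)=\exp\Big(\frac{\tau(y-\alpha)}2-\frac{\tau^3}{24}\Big)\psi(y)$$

solves $V_\tau=\frac12V_{yy}-\frac\tau2V_y$ on $y>0$, with $V(\tau,0)=0$ and $V(0,\cdot)=\psi$. It is therefore the density of $x+W_\tau+\tau^2/4$ killed at $0$, when $x$ has initial density $\psi$. Its mass is

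$$A^{-1}e^{-\tau^3/24}\int_{-\alpha}^\infty e^{\tau y/2}\mathrm{Ai}(y)\,dy.$$

This tends to $1/A$ as $\tau\to\infty$, because $\int_{\mathbb R}e^{\tau y/2}\mathrm{Ai}(y)\,dy=e^{\tau^3/24}$ [VS]. The first claim follows.

For the second, put $\ell=\ell(t_i)$ and $\tau=|t-t_i|/\ell^2$. Since $\dot d(t_i)=0$ and $\ddot d(t_i)=\varepsilon(t_i)=1/(2\ell^3)$, we have $d(t)/\ell\to\tau^2/4$ locally uniformly in $\tau$.

By (5.1), $d(t)/\ell\ge c\tau^2$ on the whole half-gap. So the probability of being killed after $\tau=R$ tends to $0$ as $R\to\infty$, uniformly in large $T$. We may therefore kill only while $\tau\le R$.

The survival probability then converges to $\mathbf P(x+W_\tau+\tau^2/4>0\text{ for }\tau\le R)$. The position at $\tau=R$ is of order $\ell=o(\sqrt T)$, and the elapsed time is $o(T)$. So, given survival, the law at $t_*$ is within $o(1)$ of $\gamma_i$ in total variation. Let $R\to\infty$. ∎

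**Proposition 5.2.** *Assume one of the following.*

* *$t_0>0$, and the profile of $u(t_0)$ at $x_0$ is bounded and converges to $\lambda\psi$ in $L^1$.*
* *$t_0=0$, $x_0=0$, $u(0,x)=h(x/\bar\sigma(1))$ with $h$ admissible, and $\lambda=K_{\theta_1}(h)/K_{\theta_1}$.*

*Put $x_1=x_0+\bar\sigma_G(t_1-t_0+\log\Gamma_G)$. If $t_1<T$, then $u(t_1)$ has amplitude $\lambda$ at $x_1$. If $t_1=T$, then $u(T,x_1)\to1-\mathbf Ee^{-\lambda Z_0}$.*

*Proof.* **First half of the gap.** We show that

$$\|p(t_*)/I_G-\lambda\gamma_0\|_1\to0.\tag{5.3}$$

Let $t_0>0$ and $\ell=\ell(t_0)$. Then $p(t_0,y)=B\ell F(y/\ell)$ and $I_G=B\ell^2/A$. The operators $P^\pm$ are contractions on $L^1$, so we may replace $F$ by $\lambda\psi$ in (2.8). Lemma 5.1 and dominated convergence then give (5.3).

Let $t_0=0$. Then $p(0,y)=e^yh(y)$ and $p\le e^b$. By (5.1), the computation (2.9) applies to $p$ on $[0,t_*]$. Hence

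$$\|p(t_*)-P_{R,t_*}\,p(R)\|_1\le Ce^{-cR}.$$

For fixed $R$, the coefficient $a$ converges to $\theta_1^2$ uniformly on $[0,R]$. A time change and Grönwall's inequality give $p(R)\to q(R)$ pointwise. Domination by the free evolution upgrades this to $L^1$. The free evolution from $R$ to $t_*$ has variance of order $T$, so

$$\Big\|P_{R,t_*}\,q(R)-\gamma_0\int q(R)\Big\|_1\to0.$$

Letting $R\to\infty$ gives (5.3).

**Second half, when $t_1<T$.** Put $\ell=\ell(t_1)$. By (2.10), the profile at $x_1$ is

$$F(x)=A\sqrt{2\pi(t_1-t_0)}\;\frac{p(t_1,\ell x+\log\Gamma_G)}{I_G}.$$

Apply (2.8) from $t_*$ to $t_1$. The kernel bound $C/\sqrt T$ and (5.3) show that $F$ is bounded. They also let us replace $p(t_*)/I_G$ by $\lambda\gamma_0$. Since $\gamma_0\le C/\sqrt T$ and $\log\Gamma_G=o(\ell)$, Lemma 5.1 lets us replace the kernel by $H(x)\gamma_1$.

By (5.2), $F(x)\to A\lambda H(x)$ for every $x>0$. Hence $\langle F,\psi\rangle\to\lambda$.

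**Second half, when $t_1=T$.** Here $t_0>0$, because $\mathcal C\ne\emptyset$. Put

$$\hat p(t,y)=\Gamma_G^{-1}p(t,y+\log\Gamma_G)=e^y\,u\big(t,Y(t)+\bar\sigma_G(y+\log\Gamma_G)\big).$$

Since $\|p(t_0)\|_1\le CI_G$, comparison with the free evolution gives $\hat p\le C$ on $[t_*,T]$. So $k(u)\hat p\le Ce^{-\delta y}$ there, for any $\delta\in(0,1]$.

Fix $R$. By (5.2) and (5.3), the free evolution of $\hat p(t_*)$ to time $T-R$ converges to $\lambda$, locally uniformly in $y$.

For large $T$ and $0\le\tau\le T-R-t_*$ we have

$$d(T-R-\tau)-d(T-R)\ge c\tau,$$

with $c$ independent of $R$. Indeed, $\dot d\le-c$ on a final interval of length $cT$, and $d\ge cT$ on the rest of the half-gap. So the killing term in Duhamel's formula is at most $Ce^{-\delta y}\int_0^\infty e^{(C\delta^2-c\delta)\tau}d\tau$. For small $\delta$ we get

$$\lambda-Ce^{-\delta y}-o(1)\le\hat p(T-R,y)\le\lambda+o(1),\tag{5.4}$$

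locally uniformly in $y$, with $C$ independent of $R$.

By (2.2),

$$1-u(T,x_1)=\mathbf E\prod_{j\in N(R)}\big(1-e^{-y_j}\hat p(T-R,y_j)\big),\qquad y_j=\frac{Y(T)-Y(T-R)-X_j(R)}{\bar\sigma_G}.$$

As $T\to\infty$, the family $(y_j)$ converges in law to $(\frac{1+\theta_0^2}2R-\theta_0W_j(R))$. For this limiting family, $\min_jy_j\to\infty$ and $\sum_je^{-y_j}\to Z_0$ almost surely as $R\to\infty$. Now (5.4) and bounded convergence give the limit $\mathbf Ee^{-\lambda Z_0}$. ∎

## 6. Proofs of the theorems

Define $m(t)$ at times $0$ and $T$ and at contact times as follows.

* If $1\in\mathcal C$, take $m(0)$ as in Proposition 4.1. Otherwise take $m(0)=0$.
* On each contact interval, $m$ solves (3.1).
* Across a gap $[t_0,t_1]$, $m$ increases by $\bar\sigma_G(t_1-t_0+\log\Gamma_G)$.

Integrating over the contact times and substituting $r=1-t/T$ gives

$$\int\frac{s\alpha}{2\ell^2}\,dt=2^{-1/3}\alpha T^{1/3}\int_{\mathcal C}\sigma^{1/3}|\sigma'|^{2/3},$$

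$$-\int s\nu\,dt=\frac12\int_{\mathcal C}\sigma\Big(\log\frac{\sigma^2}{|\sigma'|}\Big)'=\int_{\mathcal C}\Big(\sigma'-\frac{\sigma\sigma''}{2\sigma'}\Big).$$

Hence $m(T)=\mathfrak m_T$.

For $r\in(0,1)$ in the interior of $\mathcal C$, say that $u$ has *amplitude $\lambda$ at level $r$* if $u(t)$ has amplitude $\lambda$ at $m(t)$, where $t=(1-r)T$. Say that $u$ has *amplitude $\lambda$ at level $1$* if $u(0,x)=h(x/\bar\sigma(1))$ with $h$ admissible and $\lambda=K_{\theta_1}(h)/K_{\theta_1}$.

Propositions 3.3, 4.1 and 5.2 can be applied in succession. Indeed, Proposition 3.3 needs only a positive amplitude, and it supplies the $L^1$ convergence that Proposition 5.2 needs. Also, $\bar\sigma$ is constant across each gap. So if $u$ has amplitude $\lambda>0$ at level $r$, then:

**(i)** $u$ has amplitude $\lambda^{\bar\sigma(r)/\bar\sigma(r')}$ at each level $r'\in(0,r)$ in the interior of $\mathcal C$;

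**(ii)** $1-u(T,\mathfrak m_T)\to\mathbf E\exp\big(-\lambda^{\bar\sigma(r)/\bar\sigma(0)}Z_0\big)$.

### Proof of Theorems 1 and 2

Take $h=\mathbf 1_{(-\infty,-x/\bar\sigma(1))}$. By (2.2), $1-u(T,\mathfrak m_T)=\mathbf P(M_T\le\mathfrak m_T+x)$. By Lemma 2.2, the amplitude at level $1$ is $e^{-x/\bar\sigma(1)}$. So (ii) is Theorem 2.

If $\sigma'<0$ on $[0,1]$, then $\mathcal C=[0,1]$ and (1.3) equals $m_T+c_\sigma$. This proves Theorem 1. ∎

### Proof of Theorem 3

**Part 1.** Let $\varphi\ge0$ be continuous with compact support in $(-\infty,\infty]\times[0,1]^n$. For $\xi\in[0,1]^n$ define

$$\lambda_n(\xi)=\Lambda(\varphi(\cdot,\xi))^{\beta_n},\qquad\lambda_{i-1}(\xi_1,\dots,\xi_{i-1})=\Big(\int_0^1\lambda_i(\xi_1,\dots,\xi_i)\,d\xi_i\Big)^{\beta_{i-1}}.$$

We claim that

$$\mathbf Ee^{-\langle\mathcal E_T,\varphi\rangle}\to\mathbf Ee^{-\lambda_0Z_0}.\tag{6.1}$$

First replace $\varphi$ by $\varphi+\infty\cdot\mathbf 1_{\{x>b'\}}$. Then $\Lambda(\varphi(\cdot,\xi))\ge e^{-b'}$, so all amplitudes below are positive.

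By the branching property, the left side of (6.1) is $1-u(T,\mathfrak m_T)$, where $u$ is constructed as follows. For each $\xi$, solve (2.1) from the data $1-e^{-\varphi(-x/\bar\sigma(1),\xi)}$ up to time $(1-r_n)T$. Average the result over $\xi_n$. Solve again up to time $(1-r_{n-1})T$, average over $\xi_{n-1}$, and continue until time $T$.

By comparison, all these functions are dominated by one solution with step initial data. By (i), the profile of that solution at each level $r_i$ is bounded. The profile depends linearly on the function. So, by dominated convergence, the amplitude of each average is the average of the amplitudes.

By (i) and induction, the amplitude at level $r_i$ just before averaging is $\lambda_i$. Then (ii) gives (6.1) for the modified $\varphi$.

The modification changes the left side of (6.1) by at most $\mathbf P(M_T>\mathfrak m_T+\bar\sigma(1)b')$. By Theorem 2, the limit of this probability tends to $0$ as $b'\to\infty$. By Lemma 2.2, the modified $\lambda_0$ tends to the original one. This proves (6.1).

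Next we compute the Laplace functional of $\mathcal E$. By Lemma 2.3,

$$\mathbf Ee^{-\langle\mathcal E,\varphi\rangle}=\mathbf E\exp\Big(-\int_0^{Z_{n+1}}\Lambda\big(\varphi(\cdot,\mathbf U(y))\big)\,dy\Big).$$

Let $\xi_y$ be the label of the jump of $S_i$ at $y$. For fixed $z$ and $V\ge0$, the exponential formula for Poisson processes gives

$$\mathbf E\exp\Big(-\sum_{y\le z}\big(S_i(y)-S_i(y-)\big)V(y,\xi_y)\Big)=\exp\Big(-\int_0^z\!\!\int_0^1V(y,\xi)^{\beta_i}\,d\xi\,dy\Big).$$

Integrating out $S_n,\dots,S_0$ in turn gives $\mathbf Ee^{-\lambda_0Z_0}$. This proves Part 1.

**Part 2.** The process $\mathcal E$ has infinitely many atoms, and finitely many above any level. Ties in position can occur only within a cluster, where the labels agree. So the positions and labels of any fixed number of highest particles converge jointly.

The labels are independent of the branching Brownian motion. Hence two of these particles have different ancestors at time $r_iT$, but $i$-th labels within $\delta$ of each other, with probability at most $2\delta$. So the partitions converge as well.

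**Part 3.** Given $Z_0$ and the subordinators, the $y^{(l)}$ are i.i.d. uniform on $[0,Z_{n+1}]$. We use the following theorem of Bertoin and Le Gall [BLG]. Consider the flow of stable subordinators in which a time step $\tau$ has index $e^{-\tau}$, started from any positive mass, and sample points uniformly from the final population. Then their partitions by ancestor $\tau$ time units earlier form a Bolthausen–Sznitman coalescent in $\tau$.

Here level $i$ lies

$$-\log(\beta_i\cdots\beta_n)=\log\big(\bar\sigma(r_i)/\bar\sigma(1)\big)$$

time units before the final level. This proves Part 3. ∎
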